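# The optimal distributable entanglement of a single driven two-level system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven two-level system with two filter cavities can pump two remote qubits into a highly entangled steady state. We determine how large the resulting concurrence can be at a given cooperativity $C$. We optimize over all classical drives and all passive linear environments whose Purcell factor nowhere exceeds $4C$. For every $C\ge1$, the supremum equals the best concurrence obtainable from an ideal parametric amplifier with efficiency $4C/(1+4C)$. At large $C$ it falls short of unity by $1.24\,C^{-2/3}$. The previously proposed source with two identical cavities cannot improve on $1.5\,C^{-1/2}$ at any coupling strength. Making one of its cavities broad and the other narrow already gives the optimal exponent, with an error of $3.62\,C^{-2/3}$.

## 1 Introduction

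Two distant qubits can be entangled without measurements by illuminating them with correlated beams of light. Kraus and Cirac showed that a two-mode squeezed reservoir relaxes them into a pure state, which approaches a Bell state at large squeezing [1]. Agustí et al. analyzed a parametric amplifier as the source and found that a transmission $\eta<1$ leaves an error proportional to $(1-\eta)^{2/3}$ [2]. More recent work has addressed additional control at the receiving nodes [3] and the speed of such protocols [4].

Single emitters have also been studied as sources of correlated light [5–8]. Gigon et al. [9] introduced the *distributable entanglement* $\mathcal C_{\rm d}$, the steady-state concurrence of two ideal remote qubits, and evaluated it for a driven two-level system (TLS). They found $\mathcal C_{\rm d}\approx0.13$ for a bare TLS and $0.51$ with two broad filter cavities. Their main result is that two identical narrow cavities give $\mathcal C_{\rm d}\to1$ as the cooperativity $C=g^2/(\kappa\Gamma_0)$ diverges. This leaves open how much entanglement a TLS can distribute at a given $C$.

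In this work we answer that question. We derive an upper bound $\mathcal C_\star(C)$ for arbitrary drives and passive linear environments, and construct sources that approach it for every $C\ge1$. We also show that the identical-cavity source has a worse scaling with $C$, and that changing only the two linewidths restores the optimal exponent.

Several ingredients are known. Using a dressed atom to address a Bogoliubov mode goes back to Ref. [5], and modulated emitters were used for squeezing in Ref. [6]. Eliminating a driven TLS in favor of a quadratic model is described in Ref. [10]. Our two-cavity source is a one-atom laser [11] below threshold, and its linearized form resembles the three-mode entangler of Ref. [12]. The exponent $2/3$ for a lossy amplifier is from Ref. [2]. The new results are the exact optimum for a TLS, the sources that reach it or its exponent, and the bound on the identical-cavity source.

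Section 2 defines the problem, and Sec. 3 derives the upper bound. Section 4 treats sources with two cavities, Sec. 5 constructs the optimal source, and Sec. 6 concludes. The longer derivations are in the appendices.

## 2 Autonomous entanglement distribution

### 2.1 Model

The source contains one TLS with lowering operator $\tau^-$ and an arbitrary classical drive. It decays at rate $\Gamma_0$ into an uncollected vacuum channel $c$. It is also coupled, through $E\tau^++E^\dagger\tau^-$, to the field $E$ of a time-independent passive linear network with vacuum inputs. Linearity of the network gives the exact input-output relations [13]

$$
f_i^{\rm out}(\omega)=f_i^{\rm free}(\omega)+h_i(\omega)\tau^-(\omega),\qquad 
c^{\rm out}(\omega)=c^{\rm in}(\omega)+\sqrt{\Gamma_0}\,\tau^-(\omega). \tag{1}
$$

Here $f_i^{\rm free}$ and $c^{\rm in}$ annihilate the total state $|\Psi\rangle$. We say that the source has cooperativity at most $C$ if its Purcell rate, summed over all ports, obeys

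$$
\Gamma(\omega)\equiv\sum_i|h_i(\omega)|^2\le4C\Gamma_0\qquad\text{for all }\omega. \tag{2}
$$

For spectrally separated cavities this means $g^2/(\kappa\Gamma_0)\le C$, in agreement with Ref. [9].

### 2.2 Distributable entanglement

Ports 1 and 2 drive two target qubits with different frequencies through unidirectional waveguides. We use the setting of Ref. [9], in which the qubits have equal decay rates $\gamma\to0$ and only the pair correlations of the two beams are resonant. The qubits then obey

$$
\dot\rho=\gamma\sum_i\big\{(N_i+1)\mathcal D[\sigma_i^-]+N_i\mathcal D[\sigma_i^+]\big\}\rho+\gamma\big(M[\sigma_1^+,[\sigma_2^+,\rho]]+{\rm H.c.}\big), \tag{3}
$$

where $\mathcal D[A]\rho=A\rho A^\dagger-\{A^\dagger A,\rho\}/2$. The coefficients are $N_i=\langle B_i^\dagger B_i\rangle$ and $M=\langle B_1B_2\rangle$. The $B_i$ are narrowband output modes at the qubit frequencies, with their mean values subtracted.

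Define

$$
n_i=1+2N_i,\qquad T=\frac{4|M|}{n_1+n_2},\qquad w=\frac1{n_1n_2(1-T^2)},\qquad \delta=\Big|\frac1{n_1}-\frac1{n_2}\Big| .
$$

The concurrence of the steady state is (Appendix A)

$$
\mathcal C_{\rm d}=\max\Big\{0,\;Tw-\tfrac12\sqrt{(1-w)^2-\delta^2}\Big\}. \tag{4}
$$

For $N_1=N_2$ this reduces to the expression in Ref. [9].

An ideal parametric amplifier with efficiency $\eta$ has $N_1=N_2=N$ and $|M|^2=N(N+\eta)$ [2]. For these values, $\mathcal C_{\rm d}$ is the positive part of

$$
\Phi(N,\eta)=\frac1Q\sqrt{1-\frac{Q}{(1+2N)^2}}-\frac{Q-1}{2Q},\qquad Q=1+4(1-\eta)N. \tag{5}
$$

The function $\Phi$ increases with $\eta$. It approaches 1 only if $N\to\infty$ and $Q\to1$, and then

$$
1-\Phi\simeq\frac1{8N^2}+\frac32(Q-1). \tag{6}
$$

### 2.3 Output spectra

Consider a source with Liouvillian $\mathcal L$, jump operators $L_k$ and vacuum inputs $f_k$, where $L_1$ and $L_2$ feed the waveguides. For stationary operators define

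$$
(X,Y)=\int dt\,e^{i\omega t}\langle X^\dagger(0)Y(t)\rangle,\qquad \|X\|^2=(X,X).
$$

This is a positive semidefinite form, in which a time derivative acts as $-i\omega$. It depends only on the vectors $X(t)|\Psi\rangle$, so input annihilation operators can be dropped. The quantum Langevin equation then becomes

$$
\dot X=\mathcal L^\dagger X+\xi_X,\qquad \xi_X=\sum_kf_k^\dagger[X,L_k]. \tag{7}
$$

The noise is white, with

$$
(\xi_X,\xi_Y)=\sum_k\langle[X,L_k]^\dagger[Y,L_k]\rangle,\qquad (f_k^\dagger,\xi_X)=\langle[X,L_k]\rangle,\qquad \|f_k^\dagger\|^2=1. \tag{8}
$$

Similar representations of output fluctuations are used in Ref. [14]. For targets detuned by $+\omega$ and $-\omega$, set $F_1=L_1$ and $F_2=f_2^\dagger+L_2^\dagger$. Then

$$
N_1=\|F_1\|^2,\qquad N_2+1=\|F_2\|^2,\qquad M=(F_2,F_1). \tag{9}
$$

## 3 A bound for arbitrary drives

The same dipole radiates into the waveguides and into the channel $c$, and this limits the correlations of the collected light. Let $\eta=4C/(1+4C)$, and write $B_2=\int d\omega\,\phi(\omega)f_2^{\rm out}(\omega)$ with $\phi$ normalized. Introduce

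$$
B_c=\Gamma_0^{-1/2}\int d\omega\,\phi(\omega)h_2(\omega)c^{\rm out}(\omega),\qquad A=\eta B_2+(1-\eta)B_c,
$$

again with mean values subtracted.

Equation (1) gives $B_c|\Psi\rangle=B_2|\Psi\rangle$, and hence $A|\Psi\rangle=B_2|\Psi\rangle$. Different output channels commute, so Eq. (2) implies

$$
[A,A^\dagger]\le\eta^2+4C(1-\eta)^2=\eta .
$$

Since $A$ commutes with $B_1$, we have $M=\langle AB_1\rangle$. The Cauchy–Schwarz inequality then gives $|M|^2\le N_1(N_2+\eta)$. Exchanging the ports yields

$$
|M|^2\le N_1N_2+\eta\min(N_1,N_2). \tag{10}
$$

This argument uses no property of the drive, and it remains valid if the TLS dephases.

Appendix A shows that, for $\eta\ge1/2$, unequal occupations cannot increase the concurrence under this constraint. For $C\ge1/4$, every source therefore satisfies

$$
\boxed{\;\mathcal C_{\rm d}\le\mathcal C_\star(C)\equiv\max_{N\ge0}\Phi\Big(N,\frac{4C}{1+4C}\Big).\;} \tag{11}
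$$

At large $C$, Eq. (6) becomes $1/(8N^2)+3N/(2C)$. Its minimum lies at $N^3=C/6$, which gives

$$
1-\mathcal C_\star\simeq\frac38\Big(\frac6C\Big)^{2/3}\approx1.24\,C^{-2/3}. \tag{12}
$$

## 4 Mollow sources with two cavities

### 4.1 Model

We first consider a monochromatic drive with dressing angle $0<\theta<\pi/2$. Set

$$
u=\cos^2(\theta/2),\qquad v=\sin^2(\theta/2),\qquad \lambda=v/u .
$$

In terms of the dressed lowering operator $\tilde\tau$,

$$
\tau^-=u\tilde\tau-v\tilde\tau^\dagger+\sqrt{uv}\,\tilde\tau^z. \tag{13}
$$

One cavity is placed near each Mollow sideband. For well-resolved sidebands, the dressed-state model of Ref. [9] has the Hamiltonian

$$
H=\Delta\tilde\tau^\dagger\tilde\tau+\big[(g_1ua_1^\dagger-g_2va_2)\tilde\tau+{\rm H.c.}\big] \tag{14}
$$

in the frame of the cavities. Its jump operators are $L_i=\sqrt{\kappa_i}\,a_i$, together with $\sqrt{\Gamma_0}\,u\tilde\tau$, $\sqrt{\Gamma_0}\,v\tilde\tau^\dagger$ and $\sqrt{\Gamma_0uv}\,\tilde\tau^z$. Throughout this section, both cavities have the same cooperativity $C=g_i^2/(\kappa_i\Gamma_0)$.

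### 4.2 Identical cavities

For $g_1=g_2$ and $\kappa_1=\kappa_2$, the weak-coupling result of Ref. [9] can be written as $\mathcal C_{\rm d}=\max\{0,\Phi(N_\lambda,\eta_\lambda)\}$, where

$$
\frac1{\eta_\lambda}=1+\frac{(1+\lambda^2)(1+4\lambda+\lambda^2)}{4C(1-\lambda^2)^2},\qquad N_\lambda=\frac{4\lambda^2\eta_\lambda}{(1-\lambda^2)^2}. \tag{15}
$$

That work observed numerically that the weak-coupling prediction remains accurate at strong coupling. In Appendix B we prove that it gives an upper bound for every coupling strength, every $\Delta$ and every $\omega$:

$$
\mathcal C_{\rm d}\le\mathcal C_{\rm id}(C)\equiv\max_{0\le\lambda<1}\Phi(N_\lambda,\eta_\lambda). \tag{16}
$$

Large $N$ requires $\lambda\to1$, where $Q-1\simeq3N^2/C$. Minimizing Eq. (6) gives

$$
1-\mathcal C_{\rm id}\simeq\tfrac32\,C^{-1/2}. \tag{17}
$$

The reason for this weaker scaling is that the dressed states become equally populated as $\lambda\to1$. The response of the TLS then vanishes while its noise remains.

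### 4.3 One broad and one narrow cavity

The loss of polarization can be avoided by letting cavity 1 cool the dressed TLS. We set $\Delta=0$ and take this cavity in the resolved Purcell limit, $\kappa_1\gg g_1$. As in Ref. [9], it is then replaced by the jump operator $L_1=\sqrt{\Gamma_1}\,\tilde\tau$. Cavity 2 is taken to be narrow, $\kappa_2\to0$ at fixed $C$. The relevant parameters are

$$
\begin{gathered}
\Gamma_1=4C\Gamma_0u^2,\qquad \Gamma_2=4C\Gamma_0v^2,\qquad \Lambda=\Gamma_1+\Gamma_0(u^2+v^2+4uv),\\
p=\frac{\lambda^2}{4C+1+\lambda^2},\qquad z=1-2p,\qquad D=\Lambda-z\Gamma_2 .
\end{gathered} \tag{18}
$$

Here $p$ is the population of the upper dressed state, which now stays below $1/(4C)$ for all $\lambda$.

As $\kappa_2\to0$, the operator $\tilde\tau^z$ may be replaced by $-z$ in the Langevin equations. Appendix C proves this, provided the cavity is stable for both frozen values $\tilde\tau^z=s=\pm1$. The frozen intensity decay rate is $\kappa_2(1+s\Gamma_2/\Lambda)$, which is positive because $\Gamma_2<\Lambda$.

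At $\omega=0$ the linearized equations are

$$
\tfrac12\Lambda\tilde\tau=izg_2v\,a_2^\dagger+\xi_{\tilde\tau},\qquad 
\tfrac12\kappa_2a_2^\dagger=-ig_2v\,\tilde\tau-\sqrt{\kappa_2}\,f_2^\dagger .
$$

By Eq. (8), $\|\xi_{\tilde\tau}\|^2=\Gamma_0(v^2+4uvp)=\Lambda p$, and $\xi_{\tilde\tau}$ is orthogonal to $f_2^\dagger$. The solution is

$$
\tilde\tau=\frac2D\big(\xi_{\tilde\tau}-iz\sqrt{\Gamma_2}\,f_2^\dagger\big),\qquad F_1=\sqrt{\Gamma_1}\,\tilde\tau,\qquad F_2=-f_2^\dagger-i\sqrt{\Gamma_2}\,\tilde\tau .
$$

Equation (9) then gives

$$
N_1=\frac{4\Gamma_1(\Lambda p+z^2\Gamma_2)}{D^2},\qquad 
N_2=\frac{4\Gamma_2\Lambda(1-p)}{D^2},\qquad 
|M|=\frac{2\sqrt{\Gamma_1\Gamma_2}\,(\Lambda+z^2\Gamma_2)}{D^2}. \tag{19}
$$

These coefficients obey $|M|^2-N_1N_2=4z^2\Gamma_1\Gamma_2/D^2$. It follows that

$$
\frac1w=1+\frac8{D^2}\Big\{\Gamma_1\Lambda p+\Gamma_2\big[\Lambda(1-p)-z^2\Gamma_1\big]\Big\}+T^2(N_1-N_2)^2. \tag{20}
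$$

Now let $C(1-\lambda^2)\gg1$. In units of $\Gamma_0u^2$, we have $\Lambda p\simeq\lambda^2$, $D\simeq4C(1-\lambda^2)$ and $\Lambda(1-p)-z^2\Gamma_1\simeq(1+2\lambda)^2$. Therefore $N_i\simeq N=4\lambda^2/(1-\lambda^2)^2$ and $N_2-N_1=O(N/C)$. For $N\ll C$,

$$
1-w\simeq(1+2\lambda+2\lambda^2)\frac NC .
$$

The impurity now grows only linearly with $N$. As $\lambda\to1$, Eq. (4) gives $1-\mathcal C_{\rm d}\simeq1/(8N^2)+15N/(2C)$. Choosing $N^3=C/30$ yields

$$
1-\mathcal C_{\rm d}\simeq\frac38\Big(\frac{30}C\Big)^{2/3}\approx3.62\,C^{-2/3}. \tag{21}
$$

### 4.4 Discussion

Equation (21) has the optimal exponent and lies within a factor $5^{2/3}\approx2.9$ of Eq. (12). It uses the same components as Ref. [9], and only one cavity needs to be narrow. The improvement is also present at moderate $C$, as the closed formulas show:

| Source | $C=10$ | $C=100$ | $C=1000$ | $1-\mathcal C_{\rm d}$ at large $C$ |
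|---|---|---|---|---|
| Identical cavities, Eq. (16) | 0.680 | 0.876 | 0.957 | $1.5\,C^{-1/2}$ |
| Broad and narrow cavity, Eq. (19) | 0.740 | 0.917 | 0.977 | $3.62\,C^{-2/3}$ |
| Optimum, Eq. (11) | 0.814 | 0.951 | 0.988 | $1.24\,C^{-2/3}$ |

The middle row uses $\lambda=0.33$, $0.46$ and $0.58$. The remaining gap comes from dephasing and spin flips of the dressed TLS, which are significant when $v$ is not small.

## 5 An optimal source

To close the gap, we need a finite parametric gain while $v\to0$. We obtain it from an environment whose reactive response is much larger than its Purcell rate.

### 5.1 Model

The TLS is driven by a fast train of short pulses with carrier frequency $\omega_{\rm d}$ and alternating areas $\pm2\theta$. In the frame that follows the pulses, Eq. (13) holds with the sign of its last term alternating. We average over the fast period, which is the analog of the secular approximation in Eq. (14).

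With $d=u\tilde\tau-v\tilde\tau^\dagger$ and $K$ cavity modes, the averaged Hamiltonian is

$$
H=\Delta\tilde\tau^\dagger\tilde\tau+\sum_{j=1}^K\frac{x\kappa_j}2a_j^\dagger a_j+E^\dagger d+d^\dagger E,\qquad E=\sum_jg_ja_j. \tag{22}
$$

The jump operators are $\sqrt{\kappa_j}\,a_j$, $\sqrt{\Gamma_0}\,d$ and $\sqrt{\Gamma_0uv}\,\tilde\tau^z$. The TLS detuning sets $\Delta$, and every mode is detuned from $\omega_{\rm d}$ by $x$ half-widths. We choose

$$
\frac{4g_j^2}{\kappa_j}=\frac{(1+x^2)\Gamma}K,\qquad \kappa_j=\kappa_1R^{j-1},\qquad \Delta=\frac{\Gamma x}2(u^2-v^2). \tag{23}
$$

Measured from $\omega_{\rm d}$, the Purcell spectrum is

$$
\Gamma(\omega)=\frac\Gamma K\sum_j\frac{1+x^2}{1+(x-2\omega/\kappa_j)^2},
$$

so $\Gamma(0)=\Gamma$. Each term in the sum is at most $1+x^2$. It tends to 1 for $|\omega|\ll\kappa_j$ and to 0 for $|\omega|\gg\kappa_j$. At any $\omega$, at most one ratio $|\omega|/\kappa_j$ lies strictly between $R^{-1/2}$ and $R^{1/2}$. Hence, as $R\to\infty$,

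$$
\sup_\omega\Gamma(\omega)\le\Gamma\Big[1+\frac{1+x^2}K+o(1)\Big]. \tag{24}
$$

For any $x$ and any $\Gamma<4C\Gamma_0$, condition (2) can thus be met with finite $K$ and $R$.

Beam splitters combine the $K$ outputs into $f^{\rm out}=\sum_jf_j^{\rm out}/\sqrt K$. An unbalanced Mach–Zehnder interferometer then sends $\omega_{\rm d}+\omega$ to the first target and $\omega_{\rm d}-\omega$ to the second. These elements are passive and do not act back on the TLS. Both $F_1$ and $F_2$ in Eq. (9) now refer to the combined port.

### 5.2 Entanglement

We take $\kappa_1\to0$ with $K$, $R$, $x$ and $\Gamma$ fixed. The stability condition required by Appendix C is checked in Sec. 5.3. The linearized TLS equation is

$$
\dot{\tilde\tau}=-(i\Delta+\Lambda/2)\tilde\tau+\Lambda'\tilde\tau^\dagger-iz(uE-vE^\dagger)+\xi_{\tilde\tau},
$$

where now

$$
\Lambda=\Gamma_0(u^2+v^2+4uv),\qquad \Lambda'=-\Gamma_0uv,\qquad z=\frac{u^2-v^2}{u^2+v^2}.
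$$

At zero frequency, the cavity equations give

$$
a_j=-\frac{2\,(ig_jd+\sqrt{\kappa_j}f_j)}{\kappa_j(1+ix)} .
$$

Let $1+ix=\sqrt{1+x^2}\,e^{i\varphi}$ and $\hat f=-ie^{-i\varphi}\sum_jf_j/\sqrt K$. Summing over the modes yields

$$
-iE=-\frac\Gamma2(1-ix)d-\sqrt\Gamma\hat f,\qquad f^{\rm out}=-ie^{-i\varphi}\big(\hat f+\sqrt\Gamma\,d\big).
$$

It follows that

$$
-i(uE-vE^\dagger)=-\frac\Gamma2(u^2-v^2)\tilde\tau+\frac{i\Gamma x}2\big[(u^2+v^2)\tilde\tau-2uv\tilde\tau^\dagger\big]-\sqrt\Gamma(u\hat f+v\hat f^\dagger).
$$

After multiplication by $z$, the large frequency shift in this expression cancels $\Delta$ exactly, by Eq. (23).

Now let $v\to0$ and $x\to\infty$ at fixed $q=2xv$. Equation (8) gives $\|\xi_{\tilde\tau}\|^2\to0$ and $\|\xi_{\tilde\tau^\dagger}\|^2\to\Gamma_0$, and both noises are orthogonal to $\hat f^\dagger$. Define $\eta=\Gamma/(\Gamma+\Gamma_0)$ and $k=q\eta$. The equations reduce to

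$$
\tilde\tau+ik\tilde\tau^\dagger=0,\qquad 
\tilde\tau^\dagger-ik\tilde\tau=\frac{2\,(\xi_{\tilde\tau^\dagger}-\sqrt\Gamma\hat f^\dagger)}{\Gamma+\Gamma_0}.
$$

Up to phases, $F_1=\sqrt\Gamma\,\tilde\tau$ and $F_2=\hat f^\dagger+\sqrt\Gamma\,\tilde\tau^\dagger$. We obtain

$$
N_1=N_2=N=\frac{4\eta k^2}{(1-k^2)^2},\qquad |M|=\frac{2\eta k(1+k^2)}{(1-k^2)^2}=\sqrt{N(N+\eta)}. \tag{25}
$$

These are the coefficients of an ideal amplifier with efficiency $\eta$.

### 5.3 Stability

Treat the amplitudes as complex numbers and freeze $\tilde\tau^z=s=\pm1$. Put

$$
\alpha_j=ua_j-va_j^*,\qquad \mathcal B=\sum_jg_j\alpha_j,\qquad V=\sum_j|\alpha_j|^2 .
$$

The cavity equations become

$$
\dot\alpha_j=-\frac{\kappa_j}2\Big[\alpha_j+ix\frac{(u^2+v^2)\alpha_j+2uv\alpha_j^*}{u^2-v^2}\Big]-ig_j(u^2-v^2)\tilde\tau ,
$$

where $\tilde\tau$ solves $(i\Delta+\Lambda/2)\tilde\tau-\Lambda'\tilde\tau^*=is\mathcal B$.

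For $\Delta>|\Lambda'|$, the last equation implies $|\tilde\tau|\le|\mathcal B|/(\Delta-|\Lambda'|)$. Multiplying it by $\tilde\tau^*$ and taking the real part gives $2|{\rm Im}(\mathcal B^*\tilde\tau)|\le(\Lambda+2|\Lambda'|)|\tilde\tau|^2$. The Cauchy–Schwarz inequality also gives $|\mathcal B|^2\le\frac14(1+x^2)\Gamma\sum_j\kappa_j|\alpha_j|^2$. Together these bounds yield

$$
\dot V\le-\Big[1-\frac{2uvx}{u^2-v^2}-\frac{(\Lambda+2|\Lambda'|)(1+x^2)\Gamma}{4(\Delta-|\Lambda'|)^2}\Big]\sum_j\kappa_j|\alpha_j|^2 .
$$

The bracket is independent of $K$ and $R$. It tends to $1-q-1/F$, where $F=\Gamma/\Gamma_0$. The stability condition therefore holds at large $x$ whenever $k<(F-1)/(F+1)$. By Eq. (25), this covers all

$$
N<\frac{(F-1)^2(F+1)}{4F}.
$$

The maximum of $\Phi$ is positive, which requires $Q<3$, or $N<(F+1)/2$. The maximizer thus lies in the stable range whenever $(F-1)^2>2F$. This holds for $F\ge4$ and also slightly below 4.

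### 5.4 Discussion

Fix $C\ge1$ and an error tolerance, and choose the parameters in the following order:

1. Take $\Gamma$ slightly below $4C\Gamma_0$, and choose $q$ so that $N$ maximizes $\Phi$.
2. Take $x$ large enough for stability and for Eq. (25) to hold within the tolerance.
3. Choose $K$ and $R$ so that Eq. (2) holds.
4. Take $\kappa_1$ small, and select a target detuning as in Appendix C.

Since Eq. (4) is continuous, these sources approach the bound (11). We conclude that

$$
\boxed{\;\sup\mathcal C_{\rm d}=\max_{N\ge0}\Phi\Big(N,\frac{4C}{1+4C}\Big)\qquad\text{for every }C\ge1,\;} \tag{26}
$$

where the supremum runs over all sources of Sec. 2.1. This value is strictly larger than $\mathcal C_{\rm id}(C)$, because $\eta_\lambda<4C/(1+4C)$ for $\lambda>0$.

## 6 Conclusions and Outlook

A single TLS can distribute exactly as much entanglement as an ideal parametric amplifier with the same collection efficiency. Its saturation imposes no further limit. The optimal error scales as $C^{-2/3}$, compared with $C^{-1/2}$ for two identical Mollow filters.

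The source of Sec. 5 establishes the optimum, but it needs many modes with widely different linewidths. The source of Sec. 4.3 is the more practical one. It requires sidebands split widely enough that the broad cavity does not enhance the other Mollow lines.

Both constructions use a secular approximation and a narrowband limit, and they assume ideal targets. We have not optimized the stabilization rate. The bound (11) remains valid with TLS dephasing and internal cavity loss, but the exact optimum in their presence is open.

## Appendix A: Steady state of the target qubits

Choose phases so that $M\ge0$ and set $\gamma=1$. Define $z_i=\langle\sigma_i^z\rangle$, $m=\langle\sigma_1^-\sigma_2^-\rangle$ and $w=\langle\sigma_1^z\sigma_2^z\rangle$. Equation (3) gives

$$
\dot z_i=-n_iz_i-1,\qquad \dot m=-\tfrac12(n_1+n_2)m+Mw,\qquad \dot w=-(n_1+n_2)w-z_1-z_2+8M\,{\rm Re}\,m .
$$

All other moments obey homogeneous equations and decay, since $4M^2<n_1n_2$.

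The stationary values are $z_i=-1/n_i$, $m=Tw/2$, and $w$ as defined in Sec. 2.2. The singly excited states have populations $p_\pm=(1-w\pm\delta)/4$. A state of this form has concurrence $2\max\{0,|m|-\sqrt{p_+p_-}\}$, which is Eq. (4).

To prove Eq. (11), assume $\ell=n_1-n_2\ge0$ and set $Q=1+2(1-\eta)(n_2-1)$. For $\eta\ge1/2$ we have $1\le Q\le n_2$. Equation (10) reads $4M^2\le(n_2-1)(n_1-1+2\eta)$, so

$$
1-T^2\ge\frac{\ell^2+4\ell+4Q}{(\ell+2n_2)^2}\ge\frac Q{n_2^2}.
$$

The last step follows by comparing the coefficients of each power of $\ell$. Consequently,

$$
w+\delta\le\frac{n_2}{n_1Q}+\frac{\ell}{n_1n_2}\le\frac1Q .
$$

Using $\sqrt{(1-w)^2-\delta^2}\ge1-w-\delta$ in Eq. (4), we find $\mathcal C_{\rm d}\le\max\{0,\Phi(N_2,\eta)\}$.

## Appendix B: Identical cavities at arbitrary coupling

Let $g_i=g$ and $\kappa_i=\kappa$ in Eq. (14). The TLS couples only to the Bogoliubov mode $b=(ua_1-va_2^\dagger)/\sqrt{u^2-v^2}$ [9]. Operators of the TLS and $b$ form an algebra that is closed under $\mathcal L^\dagger$. On this algebra, the cavity damping acts as

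$$
\frac{\kappa}{u^2-v^2}\big(u^2\mathcal D[b]+v^2\mathcal D[b^\dagger]\big).
$$

This bath and the TLS bath have the same ratio $\lambda^2$ of upward to downward rates. In addition, $H$ conserves $b^\dagger b+\tilde\tau^\dagger\tilde\tau$. The stationary state on the algebra is therefore exactly the product state

$$
\rho\propto\lambda^{2(b^\dagger b+\tilde\tau^\dagger\tilde\tau)},
$$

with $p=v^2/(u^2+v^2)$ and $z=1-2p$.

**Reduction to one number.** Define $X=\int_0^\infty dt\,e^{i\omega t}e^{\mathcal L^\dagger t}\tilde\tau$, so that $(\mathcal L^\dagger+i\omega)X=-\tilde\tau$. By Eq. (7), $\tilde\tau=\xi_X$ at frequency $\omega$. Write $X_{ge}=\langle\tilde g|X|\tilde e\rangle$ and $y=\langle X_{ge}\rangle$. The regression theorem gives

$$
S\equiv\|\tilde\tau\|^2=2\,{\rm Re}\langle\tilde\tau^\dagger X\rangle=2p\,{\rm Re}\,y .
$$

Next take the stationary expectation value of the identity

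$$
[\mathcal L^\dagger X,a_2]=\mathcal L^\dagger[X,a_2]-\tfrac\kappa2[X,a_2]+igv[\tilde\tau^\dagger,X].
$$

Using $\langle[X,\tilde\tau^\dagger]\rangle=zy$ and writing $\kappa_\omega=\kappa/2-i\omega$, we obtain

$$
\chi\equiv(f_2^\dagger,\tilde\tau)=\langle[X,L_2]\rangle=-i\sqrt\kappa\,gvzy/\kappa_\omega .
$$

**Outputs.** The exact cavity equations give

$$
F_1=-\frac{i\sqrt\kappa\,gu}{\kappa_\omega}\tilde\tau,\qquad 
F_2=-\frac{\kappa_\omega^*}{\kappa_\omega}f_2^\dagger-\frac{i\sqrt\kappa\,gv}{\kappa_\omega}\tilde\tau .
$$

Let $G=\kappa g^2/|\kappa_\omega|^2\le4C\Gamma_0$. Then $N_1=2Gu^2p\,{\rm Re}\,y$ and $N_2=2Gv^2(1-p)\,{\rm Re}\,y$. These are equal, and we call their common value $N$. The Gram determinant of $F_1$ and $F_2$ is $Gu^2(S-|\chi|^2)$, so

$$
|M|^2=N(N+\eta'),\qquad \eta'=|\chi|^2/S .
$$

**Noise bound.** By Eq. (8), $S=\sum_k\langle[X,L_k]^\dagger[X,L_k]\rangle$. We bound three of its terms.

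- The channel $L_2$ contributes at least $|\chi|^2$.
- The diagonal blocks of $[X,\tilde\tau^\dagger]$ are $\pm X_{ge}$, so the upward jumps contribute at least $\Gamma_0v^2|y|^2$.
- The $ge$ block of $[X,\tilde\tau^z]$ is $2X_{ge}$, so dephasing contributes at least $4p\Gamma_0uv|y|^2$.

Since $|\chi|^2=Gv^2z^2|y|^2$, these add up to

$$
S\ge|\chi|^2+p\Gamma_0(u^2+v^2+4uv)|y|^2\ge|\chi|^2/\eta_\lambda .
$$

Thus $\eta'\le\eta_\lambda$. Moreover, $S\le2p|y|$ implies

$$
N=Gu^2S\le\frac{4u^2p^2}{v^2z^2}\,\eta'\le N_\lambda .
$$

By continuity there is a $\lambda'\le\lambda$ with $N_{\lambda'}=N$. Because $\eta_\lambda$ decreases with $\lambda$, we have $\eta_{\lambda'}\ge\eta'$. Hence $\Phi(N,\eta')\le\Phi(N_{\lambda'},\eta_{\lambda'})$, which proves Eq. (16).

## Appendix C: The narrowband limit

Both new sources have a Liouvillian of the form

$$
\mathcal L=\mathcal L_0+\varepsilon\mathcal L_{\rm c}-i\sqrt\varepsilon\,[H_1,\,\cdot\,],\qquad H_1=\mathcal B\tilde\tau^\dagger+\mathcal B^\dagger\tilde\tau ,
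$$

where $\varepsilon\to0$ scales the narrow linewidths. Here $\mathcal L_{\rm c}$ describes finitely many damped modes, and $\mathcal B$ is linear in their creation and annihilation operators. The TLS part obeys

$$
\mathcal L_0^\dagger\tilde\tau=-(i\Delta+\Lambda/2)\tilde\tau+\Lambda'\tilde\tau^\dagger,\qquad 
\mathcal L_0^\dagger\tilde\tau^z=-\Gamma_\parallel(\tilde\tau^z+z),
$$

with $|\Lambda'|<\Lambda/2$ and $\Gamma_\parallel>0$.

By the *frozen dynamics* we mean the linear equations for the classical mode amplitudes obtained by setting $\tilde\tau^z=s$ and $\dot{\tilde\tau}=0$. Suppose that one positive definite quadratic form $V$ decreases strictly under this dynamics for both $s=\pm1$.

We show that $N_i$ and $M$, as functions of $\nu=\omega/\varepsilon$, then converge in $L^1([-1,1])$ to their values in the linear model with $\tilde\tau^z=-z$.

**Moments.** We use a perturbed Lyapunov function [15]. All stationary moments are finite at fixed $\varepsilon$, because the modes are damped and driven by bounded operators. Regard $V$ as an operator, and write

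$$
i[H_1,V^2]=O\tilde\tau^\dagger+{\rm H.c.},
$$

where $O$ is cubic in the modes. Let $Y$ be the linear combination of $\tilde\tau$ and $\tilde\tau^\dagger$ with $\mathcal L_0^\dagger Y=-\tilde\tau^\dagger$. For $W=V^2+\sqrt\varepsilon\,(OY+{\rm H.c.})$, the terms of order $\sqrt\varepsilon$ cancel, leaving

$$
\mathcal L^\dagger W=\varepsilon\big\{\mathcal L_{\rm c}^\dagger V^2+i[H_1,OY+{\rm H.c.}]\big\}+\varepsilon^{3/2}\big[(\mathcal L_{\rm c}^\dagger O)Y+{\rm H.c.}\big].
$$

Commutators of $Y$ with $\tilde\tau$ and $\tilde\tau^\dagger$ are proportional to $\tilde\tau^z$. The quartic part of the braces is therefore $2V\dot V$, with $\dot V$ given by the frozen dynamics at $s=\tilde\tau^z$. All other terms are at most cubic in the modes.

Hence $\mathcal L^\dagger W\le\varepsilon(c_1-c_2V^2)$, with positive constants independent of $\varepsilon\le1$. Stationarity gives $\langle V^2\rangle\le c_1/c_2$. This bound holds for the true steady state and so excludes a transition to a large-amplitude branch. It also implies that the reduced TLS state is within $O(\sqrt\varepsilon)$ of the steady state of $\mathcal L_0$.

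**Nonlinear remainder.** The mode equations are exactly linear. The TLS equation differs from its linearization only by $i\sqrt\varepsilon J$, where $J=\mathcal B(\tilde\tau^z+z)$. This operator obeys

$$
\mathcal L^\dagger J=-\Gamma_\parallel J+\sqrt\varepsilon P,
$$

with $P$ at most quadratic in the modes. Equation (7) gives $(\Gamma_\parallel-i\omega)J=\sqrt\varepsilon P+\xi_J$.

By the moment bound, $\|\xi_J\|^2=O(1)$ and $\int d\omega\,\|P\|^2\le2\pi\langle P^\dagger P\rangle=O(1)$. Therefore

$$
\int_{-1}^1d\nu\,\|\sqrt\varepsilon J\|^2\le\frac2{\Gamma_\parallel^2}\Big[\varepsilon\int d\omega\,\|P\|^2+2\varepsilon\|\xi_J\|^2\Big]=O(\varepsilon).
$$

The same estimate holds for $J^\dagger$.

**Convergence.** At $\omega=\varepsilon\nu$, the Langevin equations form a finite linear system for $\tilde\tau$, $\sqrt\varepsilon\,a_j$ and their adjoints. Its sources are the white noises and the remainder just estimated.

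The coefficient matrix converges uniformly for $|\nu|\le1$. Its limit is invertible, because $\dot V$ is affine in $s$ and the frozen dynamics is thus also stable at $s=-z$. The noise correlations (8) converge along with the reduced TLS state. The outputs are linear combinations of these variables and the inputs, so their spectra converge in $L^1$.

The limiting spectra are continuous at $\nu=0$. For any tolerance and all sufficiently small $\varepsilon$, there is consequently a set of target detunings of positive measure on which $N_i$ and $M$ are within that tolerance of the zero-frequency values used in Secs. 4.3 and 5.2. Tuning the targets to any nonzero frequency in this set completes both constructions.
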